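\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A Short Proof of Weak*-Simplicity]{A Short Proof of White's Weak*-Simplicity Theorem for Convolution Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White showed that, for a discrete group $G$ and $1\leq p<\infty$, the algebra $CV_p(G)$ of $p$-convolution operators is weak*-simple exactly when $G$ is ICC. We give a short, elementary proof that treats all $p$ at once. For one implication we minimise a strictly convex function, and for the other we write down a central zero divisor in $\ell^1(G)$. The argument applies equally to the $p$-pseudomeasures and to every intermediate weak*-closed algebra. It also shows that each non-zero weak*-closed ideal of $\ell^1(G)$ has a non-zero central element, and recovers White's description of these ideals.
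\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $G$ and $1\leq p<\infty$, the commutant of the right translations on $\ell^p(G)$ is denoted by $CV_p(G)$, and its elements are called $p$-convolution operators. This family of algebras includes $\ell^1(G)$, at $p=1$, and the group von Neumann algebra $vN(G)$, at $p=2$. Each member of the family is a dual Banach algebra, and one may ask when it is \textit{weak*-simple}, meaning that its only weak*-closed two-sided ideals are $\{0\}$ and the whole algebra. Our aim is to give a simple proof of the answer, which was found by White \cite[Theorem 1.1]{W}.

\begin{theorem}[White]\label{main}
For every discrete group $G$ and every $p\in[1,\infty)$, weak*-simplicity of $CV_p(G)$ is equivalent to $G$ being ICC.
\end{theorem}

\begin{proof}
Take $\A=CV_p(G)$ in Theorem \ref{general}.
\end{proof}

The case $p=2$ amounts to the criterion of Murray and von Neumann \cite{MvN} for $vN(G)$ to be a factor. The classical argument depends on a plentiful supply of central projections, which is lacking for general $p$. White's proof, the only one that we know for the general case, instead uses four arguments: one for each implication when $p=1$, and one for each implication when $p>1$. We replace these by two, Propositions \ref{min} and \ref{zd}, neither of which distinguishes between values of $p$. The analysis that they require is the Banach--Alaoglu Theorem and the absolute convergence of the Fourier series of a smooth function on the circle.

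Proposition \ref{min} also gives a little more than is in \cite{W}. It shows that a non-zero weak*-closed ideal always has a non-zero central element. This is proved for $p>1$ in \cite[Proposition 3.1(i)]{W}, while the case $p=1$ is left open in \cite[Subsection 2.4]{W}.

The same method quickly yields White's second result \cite[Theorem 1.2]{W}, in which $FC(G)$ is the union of the finite conjugacy classes of $G$, and the direct sum is an $\ell^1$-sum.

\begin{theorem}[White]\label{structure}
Fix a set $\mathcal T$ of coset representatives for $FC(G)$ in a discrete group $G$. A subset of $\ell^1(G)$ is a weak*-closed ideal precisely when it equals $\bigoplus_{t\in\mathcal T}\delta_t*J$ for some weak*-closed ideal $J$ of $\ell^1(FC(G))$ which is stable under conjugation by $G$.
\end{theorem}

Section 2 collects the definitions, and ends by comparing our argument with White's and identifying the ideas that we borrow. Theorem \ref{main} is proved in Section 3. Section 4, which is not needed for the main theorem, contains the proof of Theorem \ref{structure}.

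\section{Notation and Preliminary Remarks}

\subsection{General Notation and Group Theory}

Throughout, $G$ is a discrete group, of any cardinality, with identity $e$. We put $g^t=tgt^{-1}$, and denote the conjugacy class of $g$ by $ccl_G(g)$, the centraliser of $W\subset G$ by $C_G(W)$, and the centre of a group $H$ by $Z(H)$. The set
$$FC(G)=\{g\in G: ccl_G(g)\text{ is finite}\}$$
is a normal subgroup, since it is a union of conjugacy classes and $ccl_G(gh^{-1})\subset ccl_G(g)\,ccl_G(h)^{-1}$. The group $G$ is \textit{ICC} if $FC(G)=\{e\}$. The point mass at $g$ is written $\delta_g$.

\subsection{Dual Banach Algebras}

A \textit{dual Banach algebra} is a Banach algebra with a specified predual, such that multiplication is weak*-continuous in each variable. We need two standard examples: $\ell^1(G)$, with predual $c_0(G)$, and $\B(\ell^p(G))$ for $1<p<\infty$, with predual $\ell^{p'}(G)\widehat{\otimes}\ell^p(G)$, where $1/p+1/p'=1$. Weak*-closed subalgebras, and in particular commutants, of dual Banach algebras are again dual Banach algebras. All ideals are two-sided.

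\subsection{Convolution Operators on Groups}

Let $1\leq p<\infty$, let $T\in CV_p(G)$, and put $\alpha=T\delta_e\in\ell^p(G)$. As $T$ commutes with right translations, $(T\delta_s)(g)=\alpha(gs^{-1})$. Applying $T$ to the unconditionally convergent expansion $\xi=\sum_s\xi(s)\delta_s$ gives
$$(T\xi)(g)=\sum_{s\in G}\alpha(gs^{-1})\xi(s)=(\alpha*\xi)(g)\qquad(\xi\in\ell^p(G),\ g\in G),$$
with absolute convergence. We may therefore identify $T$ with $\alpha$, and we do so from now on. The product of $CV_p(G)$ becomes convolution, with identity $\delta_e$, and $\|\alpha\|$ always means the operator norm. In particular $CV_1(G)=\ell^1(G)$ isometrically, and this algebra carries the weak*-topology from $c_0(G)$. For $p>1$ the weak*-topology is inherited from $\B(\ell^p(G))$.

For the rest of the paper we fix $p\in[1,\infty)$, and
\begin{center}
\textit{$\A$ denotes a weak*-closed subalgebra of $CV_p(G)$ containing $\delta_g$ for every $g\in G$.}
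\end{center}
The smallest such algebra is $PM_p(G)$, the algebra of $p$-pseudomeasures. Since $\A$ is norm-closed,
$$\ell^1(G)\subset\A\subset\ell^p(G).$$
We shall use three immediate properties of $\A$.
\begin{enumerate}
\item[(A)] Each evaluation $\alpha\mapsto\alpha(g)$ is weak*-continuous. Indeed, it is the pairing with $\delta_g$ if $p=1$, and with $\delta_g\otimes\delta_e$ if $p>1$.
\item[(B)] The conjugate $\alpha^t:=\delta_t*\alpha*\delta_{t^{-1}}$ satisfies $\alpha^t(g)=\alpha(t^{-1}gt)$. Also $\|\alpha^t\|=\|\alpha\|$, because translations are isometries of $\ell^p(G)$.
\item[(C)] If $\alpha\in\A$ is a \textit{class function}, that is, $\alpha^t=\alpha$ for all $t\in G$, then $\alpha$ is central in $\A$. Indeed, $gs^{-1}$ and $s^{-1}g$ are conjugate, so that for $\beta\in\A$ we have
$$(\alpha*\beta)(g)=\sum_{s\in G}\alpha(gs^{-1})\beta(s)=\sum_{s\in G}\beta(s)\alpha(s^{-1}g)=(\beta*\alpha)(g).$$
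\end{enumerate}

\subsection{Remarks on the Proof of Theorem \ref{main}}

When $G$ is ICC and $p>1$, White finds the identity in a given ideal by applying the Ryll-Nardzewski Theorem to a weakly compact convex subset of $\ell^p(G)$ \cite[Proposition 3.1]{W}. For $p=1$ he proves a coset-covering lemma, deduces a uniform ICC condition, and removes conjugacy classes one at a time through successive weak*-limits \cite[Section 4 and Lemma 5.5]{W}. We keep his convex set, and simply take its point of least $\ell^{2p}$-norm. Obtaining a fixed point as the unique point of least norm is a classical device from ergodic theory \cite{AB}, and is familiar from averaging in finite von Neumann algebras. What lets it cover $p=1$ here is that the norm being minimised need not be that of $\ell^p(G)$.

When $G$ is not ICC, White uses Dicman's Lemma and a theorem on torsion in $FC$-groups to find a non-trivial normal subgroup $N$ which is finite or free abelian. In the second case he constructs an ideal over $N$ and transfers it to $G$. For $p>1$ the transfer uses a dual module of $CV_p(N)$-module maps and a coset decomposition of convolution operators \cite[Lemmas 3.2--3.4]{W}. We avoid the transfer altogether, because the annihilator of a central element is automatically a weak*-closed ideal. It is thus enough to find one class function in $\ell^1(G)$ which is a zero divisor, and this needs no structure theory of $FC$-groups.

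Our construction retains White's division into a finite case and an abelian case. In the former we use, as he does, the indicator function of a finite normal subgroup; this is the standard obstruction to primeness of a group ring \cite{C}. In the latter, our product of conjugates plays the part of his intersection of conjugate neighbourhoods in the dual group of $N$. The calculation in (C) also appears in \cite[Lemma 2.2]{W}. No result of \cite{W} is assumed below.

\section{Weak*-Simplicity of $CV_p(G)$ and $PM_p(G)$ for $1\leq p<\infty$}

Our first proposition holds for every group, and will settle the ICC case.

\begin{proposition}\label{min}
Every non-zero weak*-closed ideal $I$ of $\A$ contains a class function $\gamma$ with $\gamma(e)=1$.
\end{proposition}

\begin{proof}
Multiplying a non-zero element of $I$ by a suitable multiple of a point mass, we obtain $\alpha\in I$ with $\alpha(e)=1$. The set
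$$X=\{\beta\in I:\beta(e)=1,\ \|\beta\|\leq\|\alpha\|\}$$
is non-empty and convex, and it is weak*-compact by (A) and the Banach--Alaoglu Theorem. Define
\begin{equation}\label{Q}
Q(\beta)=\sum_{g\in G}|\beta(g)|^{2p}\qquad(\beta\in\A),
\end{equation}
which is finite because $\ell^p(G)\subset\ell^{2p}(G)$. The function $Q$ is the supremum of its finite partial sums, so it is weak*-lower semicontinuous by (A). It is strictly convex, since $z\mapsto|z|^{2p}$ is strictly convex on $\C$. Hence $Q$ attains its minimum over $X$ at exactly one point $\gamma$. By (B), conjugation by any $t\in G$ preserves both $X$ and $Q$, and so $\gamma^t=\gamma$.
\end{proof}

For the converse we need only a statement about $\ell^1(G)$.

\begin{proposition}\label{zd}
If $G$ is not ICC, then there are non-zero $a,b\in\ell^1(G)$ such that $a$ is a class function and $a*b=0$.
\end{proposition}

\begin{proof}
Let $C\neq\{e\}$ be a finite conjugacy class. The subgroup $H=\langle C\rangle$ is normal in $G$ and lies in $FC(G)$. It acts on $C$ by conjugation, and the kernel of this action is $Z(H)$.

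\vskip 2mm
\underline{Case 1: $Z(H)=\{e\}$.} Then $H$ acts faithfully on a finite set, so it is finite. Let $a$ be the indicator function of $H$, and let $b=\delta_e-\delta_x$ for any $x\in C$.

\vskip 2mm
\underline{Case 2: $Z(H)\neq\{e\}$.} Pick $y\in Z(H)\setminus\{e\}$. The class $ccl_G(y)$ is finite, and its elements commute with each other, because they lie in the abelian normal subgroup $Z(H)$ of $G$.

Take a character $\chi\colon\langle y\rangle\to\T$ with $\chi(y)\neq1$, and smooth functions $\varphi,\psi$ on $\T$ with disjoint supports such that $\varphi(1)=\psi(\chi(y))=1$. Their Fourier series $\varphi(z)=\sum_n c_nz^n$ and $\psi(z)=\sum_n d_nz^n$ converge absolutely, so we can define elements of $\ell^1(G)$ by
$$u_g=\sum_{n\in\Z}c_n\delta_{g^n}\quad(g\in G),\qquad a=\prod_{g\in ccl_G(y)}u_g,\qquad b=\sum_{n\in\Z}d_n\delta_{y^n}.$$
Here $a$ is a finite convolution product of commuting factors. Since $(u_g)^t=u_{g^t}$, conjugation only permutes these factors, so $a$ is a class function. One of the factors is $u_y$, and
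$$u_y*b=\sum_{n\in\Z}\Big(\sum_{k\in\Z}c_kd_{n-k}\Big)\delta_{y^n}=0,$$
because the inner sums are the Fourier coefficients of $\varphi\psi=0$. Hence $a*b=0$.

Finally, the multiplicative functional $f\mapsto\sum_{s\in G}f(s)$ on $\ell^1(G)$ takes the value $\varphi(1)=1$ at each $u_g$, so $a\neq0$; and $\sum_{s\in\langle y\rangle}b(s)\chi(s)=\psi(\chi(y))=1$, so $b\neq0$.
\end{proof}

We now obtain the main theorem, in a form that includes both \cite[Theorem 3.5]{W} and \cite[Theorem 5.6]{W}.

\begin{theorem}\label{general}
Let $1\leq p<\infty$. A weak*-closed subalgebra $\A$ of $CV_p(G)$ which contains all the point masses is weak*-simple exactly when $G$ is ICC.
\end{theorem}

\begin{proof}
Assume that $G$ is ICC. Given a non-zero weak*-closed ideal $I$, take $\gamma\in I$ as in Proposition \ref{min}. A class function in $\ell^p(G)$ vanishes on every infinite conjugacy class. Hence $\gamma=\delta_e$, and $I=\A$.

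Assume instead that $G$ is not ICC. Take $a$ and $b$ as in Proposition \ref{zd}, and put
$$I=\{\beta\in\A:a*\beta=0\}.$$
This is an ideal because $a$ is central, by (C), and it is weak*-closed because multiplication by $a$ is weak*-continuous. It contains $b\neq0$ and does not contain $\delta_e$.
\end{proof}

\section{Weak*-Closed Ideals of $\ell^1(G)$}

In this section we abbreviate $FC(G)$ to $F$, and write $\alpha|_F$ for the function that agrees with $\alpha$ on $F$ and is zero elsewhere. Prescribing finitely many values in the proof of Proposition \ref{min}, instead of just one, gives the following. Its case $p=1$ is \cite[Lemma 5.5]{W}.

\begin{lemma}\label{restrict}
If $I$ is a weak*-closed ideal of $\A$ and $\alpha\in I$, then $\alpha|_F\in I$.
\end{lemma}

\begin{proof}
For each finite set $W\subset F$, the function $Q$ of \eqref{Q} has a unique minimiser $\gamma_W$ on the non-empty, convex, weak*-compact set
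$$\{\beta\in I:\beta=\alpha\text{ on }W,\ \|\beta\|\leq\|\alpha\|\}.$$
Conjugation by $C_G(W)$ preserves this set and $Q$, and so fixes $\gamma_W$. Now $C_G(W)$ has finite index in $G$, being a finite intersection of subgroups of finite index. Hence each $g\notin F$ has infinitely many conjugates under $C_G(W)$, and $\gamma_W\in\ell^p(G)$ must vanish at $g$. Thus $\gamma_W\to\alpha|_F$ pointwise as $W$ increases to $F$. The bounded net $(\gamma_W)$ has a weak*-cluster point in $I$, and by (A) this point is $\alpha|_F$.
\end{proof}

The remaining step is a routine argument with cosets, along the lines of \cite[Section 5]{W}.

\begin{proof}[Proof of Theorem \ref{structure}]
Given a weak*-closed ideal $J$ of $\ell^1(F)$ which is stable under conjugation by $G$, put
$$I_J=\{f\in\ell^1(G):(\delta_s*f)|_F\in J\text{ for all }s\in G\}.$$
Since $(\delta_{ns}*f)|_F=\delta_n*\big((\delta_s*f)|_F\big)$ for $n\in F$, it is enough to impose the condition for $s=t^{-1}$ with $t\in\mathcal T$. The expansion $f=\sum_{t\in\mathcal T}\delta_t*\big((\delta_{t^{-1}}*f)|_F\big)$ then shows that $I_J=\bigoplus_{t\in\mathcal T}\delta_t*J$.

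Translation and restriction are weak*-continuous on $\ell^1(G)$, so $I_J$ is a weak*-closed subspace. It is stable under left translations by definition, and under right translations because
$$(\delta_s*f*\delta_r)|_F=\big((\delta_{rs}*f)|_F\big)^{r^{-1}}\qquad(r,s\in G).$$
As the point masses span a norm-dense subspace of $\ell^1(G)$, it follows that $I_J$ is an ideal.

Conversely, if $I$ is a weak*-closed ideal of $\ell^1(G)$, then $J=I\cap\ell^1(F)$ is a weak*-closed ideal of $\ell^1(F)$, and it is stable under conjugation because $F$ is normal. We have $I_J=\bigoplus_{t\in\mathcal T}\delta_t*J\subset I$ because $I$ is a norm-closed ideal, and $I\subset I_J$ by Lemma \ref{restrict}.
\end{proof}

\begin{remark}
If $F$ is finite, then $\ell^1(F)$ is a direct sum of matrix algebras indexed by the set $\widehat F$ of classes of irreducible representations. Its ideals correspond bijectively to the subsets $\Omega\subset\widehat F$, via $\Omega\mapsto\bigcap_{\pi\in\Omega}\ker\pi$, and this correspondence respects conjugation by $G$. The ideals $J$ in Theorem \ref{structure} are therefore those for which $\Omega$ is a union of $G$-orbits, which is the classification in \cite[Theorem 1.3]{W}.
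\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
L.~Alaoglu and G.~Birkhoff, \textit{General ergodic theorems}, Ann. of Math. (2) \textbf{41} (1940), 293--309.

\bibitem{C}
I.~G.~Connell, \textit{On the group ring}, Canad. J. Math. \textbf{15} (1963), 650--685.

\bibitem{MvN}
F.~J.~Murray and J.~von Neumann, \textit{On rings of operators. IV}, Ann. of Math. (2) \textbf{44} (1943), 716--808.

\bibitem{W}
J.~T.~White, \textit{Weak*-simplicity of convolution algebras on discrete groups}, arXiv:2309.15570 (version of November 2023).

\end{thebibliography}

\end{document}
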